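\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\T{\mathbb T}\def\HH{\mathbb H}
\def\Kc{\mathcal K}\def\Oc{\mathcal O}\def\Rc{\mathcal R}\def\Cc{\mathcal C}
\def\Mc{\mathcal M}\def\Tc{\mathcal T}\def\Ic{\mathcal I}
\def\eps{\varepsilon}\def\Id{\mathrm{Id}}\def\one{\mathbf 1}
\def\<{\langle}\def\>{\rangle}
\def\gm{\gamma_{\rm mem}}\def\gt{\gamma_{\rm time}}
\allowdisplaybreaks

\begin{document}

\title{Reduced filters and the exact complexity exponent\\
for optimal control of partially observed diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
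\maketitle

\begin{abstract}
We determine how much memory and computation are needed to control a
partially observed diffusion to accuracy $\eps$. The signal is a Brownian
motion with controlled drift on the $n$-dimensional torus, observed in white
noise through a controlled sensor. The coefficients have H\"older regularity
$s$ in space and $\theta$ in time. Set
\[
\gamma=\frac{2n}{n+2+4\max\{s,(n+2)\theta\}} .
\]
We construct $\eps$-optimal controllers with $\eps^{-\gamma+o(1)}$ bits of
memory, and an algorithm which computes them, together with the value, in time
$\exp(\eps^{-\gamma+o(1)})$. The exponent is optimal for memory. It is also
optimal for running time, under the exponential time hypothesis. The exponent
is below $2$ in every dimension and below $2/5$ for Lipschitz data, and for
time-independent data $\eps^{-o(1)}$ bits suffice. On the other hand, no finite
degree of smoothness allows a scheme of cost polynomial in $1/\eps$, even for a
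scalar signal, unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}

This paper identifies the cost of solving the classical control problem with
partial observation to a prescribed accuracy. Consider a signal $X$ and an
observation $W$ given by
\[
dX_t=b(t,X_t,\alpha_t)\,dt+dV_t,\qquad dW_t=h(t,X_t,\alpha_t)\,dt+dV'_t,
\]
where $V,V'$ are independent Wiener processes. One seeks the supremum
$\upsilon_0$ of the expectation of $\int_0^1f(t,X_t,\alpha_t)\,dt+g(X_1)$ over
controls $\alpha$ adapted to $W$. The reference probability method \cite{Be}
turns this into a fully observed problem, the separated problem. Its state is
the unnormalized conditional density of the signal, which solves the Zakai
equation
\begin{equation}\label{zakai}
d\rho_t=\big(\tfrac12\Delta\rho_t-{\rm div}(b(t,\cdot,\alpha_t)\rho_t)\big)dt
+\rho_t\,h(t,\cdot,\alpha_t)\cdot dW_t .
\end{equation}

If $X$ itself is observed and its dimension is fixed, finite differences give
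the value within $\eps$ at a cost polynomial in $1/\eps$, see \cite{Kr}. Under
partial observation the state has infinite dimension. Bandini, Cosso, Fuhrman
and Pham \cite{BCFP} represent $\upsilon_0$, for a much larger class of models,
by a constrained backward SDE. One of their motivations is to obtain an
effective approximation of the value. They propose to replace the filter by a
measure on finitely many points and to perform regressions on the resulting
simplex, and they leave the analysis open. Two questions underlie this and every
other scheme. How much of the filter must be kept? How much work is then needed?

For diffusions, convergence of discrete-time and finite approximations is proved
in \cite{LTT}, \cite{PY} and, most recently, \cite{DPY}. These results do not
determine how large a finite model has to be. Complexity results exist in
discrete time. The fully observed case is treated in \cite{CT}. Finite partially
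observed problems are PSPACE-hard \cite{PT}, and under an observability
condition they can be solved in quasi-polynomial time, which is essentially best
possible \cite{GMR}. The latter results concern arbitrary transition matrices of
growing size. They do not say what happens for a nondegenerate diffusion of
fixed dimension with uniformly smooth coefficients, when only the accuracy
varies.

We answer both questions for periodic data of H\"older regularity $s>0$ in space
and $\theta>0$ in time. Let $n$ be the dimension of the signal and put
\begin{equation}\label{gamma}
r=\max\{s,(n+2)\theta\},\qquad \kappa=2r+1+\frac n2,\qquad
\gamma=\frac n\kappa=\frac{2n}{n+2+4r}.
\end{equation}
Our main result, Theorem \ref{main}, states that in the worst case
\[
\text{bits of memory}=\eps^{-\gamma+o(1)},\qquad
\text{running time}=\exp\big(\eps^{-\gamma+o(1)}\big).
\]
Both upper bounds and the lower bound on memory are unconditional. The lower
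bound on time assumes the exponential time hypothesis. We know of no earlier
matching bounds of either kind for partially observed diffusions.

For the upper bounds we keep the Fourier modes of the filter up to a frequency
$\ell$. Higher modes live for a time of order $\ell^{-2}$. During such a time,
only about $\ell^n$ further directions can be strongly excited by the
coefficients or strongly felt by the reward, and these directions can be chosen
independently of the control. We discard only what is both weakly excited and
weakly felt. The error is then the product of two small quantities, of orders
$\ell^{-r}$ and $\ell^{-r-1-n/2}$. For the lower bounds we use $\ell^n$ Fourier
modes as registers, on which the sensor writes and from which the reward reads.

Several ingredients come from elsewhere. Selecting directions by reachability
and observability Gramians is the idea of balanced truncation \cite{Mo},
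extended to bilinear and stochastic systems in \cite{BD}, \cite{BH}. Compression
of beliefs guided by the reward appears in \cite{PB}. We expand the Zakai
equation in iterated integrals as in \cite{LMR}, we use analyticity of the
semigroup to obtain low rank as in \cite{Op}, and we truncate products in the
manner of Smolyak \cite{Sm}. The use of short probabilistically checkable proofs
to bound the dependence of a running time on $\eps$ follows Marx \cite{Ma}. What
is new is the sharp error estimate, uniform over all adapted controls, and the
constructions which show that no method does better.

Section \ref{S:form} contains the assumptions and the main theorem. In Section
\ref{S:red} we formulate a reduced control problem with finitely many states,
and in Section \ref{S:proof} we compare it with the original one. Section
\ref{S:low} proves the lower bounds and Section \ref{S:num} discusses numerical
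consequences. An approximation result for products of operators is proved in the
Appendix.

\section{General formulation and main result}\label{S:form}

\subsection{Basic notation and assumptions}

Let $\T^n=(\R/2\pi\mathbb Z)^n$ carry the normalized Lebesgue measure, and let
$H=L^2(\T^n)$, with norm $\|\cdot\|$. We write $H_\ell$ for the trigonometric
polynomials with frequencies $|k|\le\ell$, $P_\ell$ for the orthogonal
projection onto $H_\ell$, and $S_u=e^{u\Delta/2}$. A function is of class $C^s$
if its derivatives of order less than $s$ are bounded and those of order
$\lceil s\rceil-1$ are H\"older continuous with exponent $s+1-\lceil s\rceil$.
In particular $C^1$ means Lipschitz.

Fix integers $n,d\ge1$, numbers $s,\theta>0$ and $K\ge1$, and a set $A$ of
actions. The functions $b,h,f$ are defined on $[0,1]\times\T^n\times A$, with
values in $\R^n,\R^d,\R$.

\medskip\noindent{\bf (A1)}
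\begin{itemize}
\item[(i)] $A\subset\R^q$ is compact, has at least two points, and is
semialgebraic with rational coefficients.
\item[(ii)] Each scalar component of $b,h,f$ has the form
$\varphi_0(t,x)+\sum_{i=1}^qa_i\varphi_i(t,x)$, with
\[
\sup_t\|\varphi_i(t,\cdot)\|_{C^s}+\sup_x\|\varphi_i(\cdot,x)\|_{C^\theta}\le K,
\qquad 0\le i\le q .
\]
\item[(iii)] $\|g\|_{C^{s+2}}\le K$, and the initial law has a density $\rho_0$
with $\|\rho_0\|_{C^s}\le K$.
\end{itemize}
We denote by $\Cc$ the class of all such data. Constants $C$ depend only on the
class and on auxiliary parameters declared to be fixed.

\begin{Remark}
Arbitrary dependence on finitely many actions is covered, by taking for $A$ a
basis of $\R^q$. A drift affine in $u\in[-1,1]$ with a quadratic cost is covered
by $A=\{(u,u^2):|u|\le1\}$. Semialgebraicity serves only to make $A$ accessible
to an algorithm.
\end{Remark}

\subsection{Formulation of the partially observed control problem}

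Under the reference probability, let $V$ and $W$ be Wiener processes in $\R^n$
and $\R^d$, and let $X_0$ have density $\rho_0$, all three being independent. A
control is an $A$-valued process $\alpha$, progressive for the augmented
filtration of $W$. We set
\begin{gather*}
dX_t=b(t,X_t,\alpha_t)\,dt+dV_t,\qquad
dZ_t=Z_t\,h(t,X_t,\alpha_t)\cdot dW_t,\quad Z_0=1,\\
J(\alpha)=\E\Big[\int_0^1Z_tf(t,X_t,\alpha_t)\,dt+Z_1g(X_1)\Big],\qquad
\upsilon_0=\sup_\alpha J(\alpha).
\end{gather*}
By It\^o's formula, replacing $(f,g)$ by $(f+\frac12\Delta g+b\cdot\nabla g,0)$
changes $J$ by the constant $\<\rho_0,g\>$. It preserves {\bf (A1)} with a
larger $K$. We therefore assume $g=0$.

Let $\HH$ be the space of progressive $H$-valued processes with
$\|v\|_\HH^2=\E\int_0^1\|v_t\|^2dt<\infty$. For $v\in\HH^{n+d}$ put
\[
(\Kc v)_t=-\sum_{j=1}^n\int_0^t\partial_jS_{t-t'}v^j_{t'}\,dt'
+\sum_{j=1}^d\int_0^tS_{t-t'}v^{n+j}_{t'}\,dW^j_{t'} .
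\]
Let $M^\alpha_t:H\to H^{n+d}$ be multiplication by $(b,h)(t,\cdot,\alpha_t)$,
and write $f^\alpha_t=f(t,\cdot,\alpha_t)$ and $\bar\rho_t=S_t\rho_0$. With
\eqref{zakai} in mild form, the separated problem (see \cite{Be}) reads
\begin{equation}\label{sep}
\rho^\alpha=\bar\rho+\Kc M^\alpha\rho^\alpha,\qquad
J(\alpha)=\E\int_0^1\<\rho^\alpha_t,f^\alpha_t\>\,dt .
\end{equation}
Operators on $H$ act on $H^{n+d}$ componentwise.

\begin{Lemma}\label{stab}
As operators between these spaces of processes,
\[
\|\Kc\|\le C,\qquad\|(\Id-P_\ell)\Kc\|\le C/\ell,\qquad
\|(\Id-\Kc M^\alpha)^{-1}\|\le C .
\]
Consequently, for all small $\zeta>0$ and all $\psi\in\HH$,
\begin{equation}\label{resid}
\|\psi-\bar\rho-\Kc M^\alpha\psi\|_\HH\le\zeta(1+\|\psi\|_\HH)
\quad\Longrightarrow\quad\|\psi-\rho^\alpha\|_\HH\le C\zeta .
\end{equation}
\end{Lemma}

\begin{proof}
On $\R_+$ the function $|k|e^{-|k|^2u/2}$ has $L^1$ norm $2/|k|$, and
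$e^{-|k|^2u/2}$ has $L^2$ norm $1/|k|$. Young's inequality and the It\^o
isometry, applied to each Fourier mode, give the second bound. Since
$\|\partial_jS_u\|\le u^{-1/2}$, we also have
$\E\|(\Kc v)_t\|^2\le C\int_0^t(t-t')^{-1/2}\E\|v_{t'}\|^2dt'$. This gives the
first bound and, by iteration, $\|(\Kc M^\alpha)^m\|^2\le C^m(m!)^{-1/2}$. The
third bound follows. Finally, $\psi-\rho^\alpha$ is the image of the residual in
\eqref{resid} under $(\Id-\Kc M^\alpha)^{-1}$, and
$\|\psi\|_\HH\le C+\|\psi-\rho^\alpha\|_\HH$.
\end{proof}

\subsection{Memory and running time}

\begin{Definition}
A \emph{controller with $m$ bits} consists of a finite deterministic partition
$(t_k)$ of $[0,1]$, an initial state $\Sigma_0\in\{0,1\}^m$, and measurable maps
$\Psi_k,\psi_k$ with values in $\{0,1\}^m$ and $A$. It generates the control
\[
\alpha_t=\psi_k(\Sigma_k)\ \text{ on }[t_k,t_{k+1}),\qquad
\Sigma_{k+1}=\Psi_k\big(\Sigma_k,(W_t-W_{t_k})_{t_k\le t\le t_{k+1}}\big).
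\]
It is \emph{$\eps$-optimal} if $J(\alpha)\ge\upsilon_0-\eps$. Let $\gm$ be the
infimum of the $p>0$ with the following property: for some $C$, every problem in
$\Cc$ has, for every $\eps\in(0,1)$, an $\eps$-optimal controller with at most
$C\eps^{-p}$ bits.
\end{Definition}

The partition and the maps are unrestricted. Only the information carried
forward in time is counted.

\begin{Definition}
An \emph{algorithm} is a deterministic Turing machine which receives $\eps$ and
may query the functions in {\bf (A1)} at dyadic points, to any requested number
of digits. Let $\gt$ be the infimum of the $p>0$ for which some algorithm
returns $\upsilon_0$ within $\eps$, for all problems in $\Cc$, in time
$\exp(C\eps^{-p})$.
\end{Definition}

The \emph{exponential time hypothesis} (ETH) asserts that satisfiability of
3-CNF formulas with $m$ clauses cannot be decided in time $2^{o(m)}$, see
\cite{IPZ}.

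\begin{Theorem}\label{main}
Assume {\bf (A1)} and let $\gamma$ be given by \eqref{gamma}.
\begin{itemize}
\item[\rm(i)] $\gm=\gamma$.
\item[\rm(ii)] $\gt\le\gamma$. More precisely, for every $p>\gamma$ an algorithm
computes in time $\exp(C\eps^{-p})$ the value within $\eps$ and an
$\eps$-optimal controller with at most $C\eps^{-p}$ bits.
\item[\rm(iii)] If ETH holds, then $\gt=\gamma$. If $\mathrm P\ne\mathrm{NP}$,
no algorithm computes the value in time polynomial in $1/\eps$.
\end{itemize}
\end{Theorem}

\section{The reduced control problem}\label{S:red}

Fix a small $\iota>0$. For large $\ell$ set
\[
L=\ell^\kappa,\qquad D=\lceil\ell^{n+\iota}\rceil ,
\]
and let $\Lambda$ be the power of $1/2$ in
$[\ell^{-2}\log^2\ell,\,2\ell^{-2}\log^2\ell)$. We divide $[0,1)$ into intervals
$I$ of length $\Lambda$, called \emph{periods}. The notation $o(1)$ refers to
$\ell\to\infty$, uniformly over $\Cc$ and over controls. A quantity is
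\emph{negligible} if it decays faster than every power of $\ell$. For instance,
\begin{equation}\label{forget}
\sup_{u\ge\Lambda}\big(\|(\Id-P_\ell)S_u\|+\|(\Id-P_\ell)\partial_jS_u\|\big)
\quad\text{is negligible.}
\end{equation}

\subsection{Two preliminary approximations}

In this subsection any polynomial dependence on $L$ is acceptable.

We first replace $\rho_0$ by $P_L\rho_0$, and multiplication by a function
$\varphi$ by $P_L\varphi P_L$. Lemma \ref{stab} remains true, with the same
proof. The new solution satisfies the original equation with $\zeta=C/L$ in
\eqref{resid}, so every gain changes by at most $C/L$. \emph{Until the end of
Section \ref{S:proof} we work with this truncated system on $H_L$, keeping the
same notation.}

For a step $\delta$, let $\Kc^\delta$ be obtained from $\Kc$ by rounding $t$
down to the grid $\delta\mathbb N$, and doing the same to $t'$ in $S_{t-t'}$.
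Define $\bar\rho^\delta$ by rounding $t$. On $H_L$ we have $\|\partial_j\|\le L$
and $\|S_u-S_{u'}\|\le L^2|u-u'|$. Hence
\begin{equation}\label{euler}
\|\Kc^\delta-\Kc\|+\|\bar\rho^\delta-\bar\rho\|_\HH\le CL^3\sqrt\delta .
\end{equation}
Let $A_L\subset A$ be a $1/L$-net with at most $CL^q$ points. A \emph{step
control} takes values in $A_L$ and is constant on each $[t_k,t_{k+1})$, where
$t_k=k\delta$.

\begin{Lemma}\label{step}
There is a power $\delta\ge L^{-C}$ of $1/2$, with $\delta\le\Lambda$ and
$L^3\sqrt\delta+\delta^{\theta\wedge1}\le1/L$, such that restricting to step
controls lowers the value by at most $C/L$.
\end{Lemma}

\begin{proof}
Take a power $\delta_0\ge L^{-C}$ of $1/2$ satisfying the two inequalities. For
an arbitrary control, solve \eqref{sep} with $\Kc^{\delta_0}$ and
$\bar\rho^{\delta_0}$, rounding down the time argument of $b,h,f$ but not that
of $\alpha$. By \eqref{resid} and \eqref{euler} the gain changes by at most
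$C/L$.

The solution takes a constant value $\psi_k$ on the $k$-th interval. Both
$\psi_{k+1}$ and the reward on this interval are linear in $\psi_k$ and affine
in
\[
\Xi=\Big(\int\alpha_t\,dt,\ \int dW_t,\ \int\alpha_t\otimes dW_t\Big),
\]
the integrals being over the interval. Their Lipschitz constants in $\Xi$ are at
most $CL\|\psi_k\|$. Let $U_k$ be the value functions of this discrete-time
problem. The stability estimate holds from any starting time, so $U_k$ is a
supremum of linear forms of norm at most $C$. Hence one step of the Bellman
recursion maximizes $\E F(\Xi)$ for a function $F$ with
${\rm Lip}(F)\le CL\|\psi_k\|$.

Now $\Xi$ is the terminal value of a controlled diffusion of fixed dimension,
whose coefficients are continuous functions of the action alone. By
\cite[Theorem 2.1]{JPR}, restricting such a problem to controls constant on
intervals of length $\delta$ loses at most $C\,{\rm Lip}(F)\,\delta^{1/4}$. Use
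such controls on each interval in turn. The total loss is at most
$CL\delta^{1/4}\sum_k\E\|\psi_k\|\le CL\delta^{1/4}/\delta_0$, which is at most
$C/L$ if $\delta$ is of order $(\delta_0/L^2)^4$. Finally, moving the actions to
$A_L$ costs $C/L$ by \eqref{resid}.
\end{proof}

\subsection{Choice of the subspaces}

Let $\Mc$ be the finite family of maps $t\mapsto P_L\varphi_i(t,\cdot)P_L$, with
$\varphi_i$ as in {\bf (A1)}-(ii). Let $\Tc$ consist of the maps
\[
u\mapsto u^{1/4}S_u,\qquad u\mapsto u^{3/4}\partial_jS_u\quad(1\le j\le n),
\qquad 0<u\le1 .
\]
All these operators are uniformly bounded, and symmetric or antisymmetric. A
\emph{chain} of length $m\ge0$ is given by times
$0\le\sigma_0<\dots<\sigma_m\le1$ and elements $M^i\in\Mc$, $T^i\in\Tc$,
$1\le i\le m$. We associate with it $\sigma_-=\sigma_0$, $\sigma_+=\sigma_m$ and
\[
G=T^m_{\sigma_m-\sigma_{m-1}}M^m_{\sigma_{m-1}}\cdots
T^1_{\sigma_1-\sigma_0}M^1_{\sigma_0}\qquad(G=\Id\text{ if }m=0).
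\]
Let $\mu$ be the measure on chains which counts $m$ and the $M^i,T^i$, and which
has density
\[
C_0^{m+1}\prod_{i=1}^m(\sigma_i-\sigma_{i-1})^{-3/4}
\]
in the times. The constant $C_0$ is fixed in Lemma \ref{dom}. For given
$\sigma_0$, the chains of length $m$ have total weight at most
\begin{equation}\label{mass}
C^{m+1}(m!)^{-1/4}.
\end{equation}
Write $w^{\otimes2}$ for the operator $\<w,\cdot\>w$. The \emph{Gramians} of a
period $I$ are
\begin{align*}
\Rc(I)&=\sum_{M\in\Mc}\int_{\{\sigma_+\in I\}}
\big(M_{\sigma_+}G\,S_{\sigma_-}\rho_0\big)^{\otimes2}\,d\mu,\\
\Oc(I)&=\sum_{M\in\Mc}\int_{\{\sigma_-\in I\}}
\big(G^*M_{\sigma_+}\one\big)^{\otimes2}\,d\mu=\int_I\Oc_t\,dt .
\end{align*}
Here $\Oc_t$ is obtained by fixing $\sigma_-=t$, and $\|\Oc_t\|\le C$. These
nonnegative operators are deterministic and do not depend on the control.

Let $E_I$ be spanned by $H_\ell$, the first $D$ eigenvectors of $\Rc(I)$ and the
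first $2D$ eigenvectors of $\Oc(I)$, in decreasing order of eigenvalues. For
$t\in I$ write $E_t=E_I$. Let $\Pi_t=\Pi_I$ be the orthogonal projection onto
$E_I$, and $Q_t=Q_I=\Id-\Pi_I$.

We enlarge these spaces so that they can follow the heat flow. Put
$\zeta=\delta^2/L$. Let $E_I^*$ be the sum of $\R\rho_0$ and of the spaces
$E_{I'}$ with $I'$ equal or adjacent to $I$. By Lemma \ref{heat} there is a
space $F_I\supset E_I^*$ of dimension at most $CD\log^2\ell$ which is within
$\zeta\|\phi\|$ of $S_u\phi$ and of $\partial_jS_u\phi$, for all $\phi\in E_I^*$
and $u\in[\delta,1]$. Write $F_t=F_I$ for $t\in I$. Using \eqref{forget} for
periods which are not adjacent, we obtain for all $i\ne k$ and
$\phi\in E_{t_i}+\R\rho_0$
\begin{equation}\label{follow}
{\rm dist}(S_{|t_k-t_i|}\phi,F_{t_k})\le\zeta\|\phi\|,\qquad
{\rm dist}(\partial_jS_{|t_k-t_i|}\phi,F_{t_k})\le\zeta\|\phi\| .
\end{equation}

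\subsection{Formulation of the reduced problem}

Let $\xi_k$ be a rounding of $W_{t_{k+1}}-W_{t_k}$ by an odd map with at most
$L^C$ values, such that $|\xi_k|\le1$ and the mean square error is at most
$\delta/L^2$. For $v\in H_L^{n+d}$ put
\[
\Ic_kv=-\delta\sum_{j=1}^n\partial_jv^j+\sum_{j=1}^d\xi_k^jv^{n+j}.
\]
The state of the reduced problem is a pair $(x_k,y_k)\in F_{t_k}^2$, starting
from $(\rho_0,0)$. Given a step control, it evolves by
\begin{equation}\label{auto}
\begin{aligned}
\hat\rho_k&=x_k+\Pi_{t_k}y_k,&\qquad
x_{k+1}&=\big[S_\delta(x_k+\Ic_k\Pi_{t_k}v_k)\big]_{k+1},\\
v_k&=M^\alpha_{t_k}\hat\rho_k,&
y_{k+1}&=\big[S_\delta(y_k+\Ic_kQ_{t_k}v_k)\big]_{k+1}.
\end{aligned}
\end{equation}
The bracket means orthogonal projection onto $F_{t_{k+1}}$, followed by
floating-point rounding of the coordinates in an orthonormal basis. We require a
rounding error of at most $\zeta(1+\|x_k\|+\|y_k\|)$. Norms grow at most by a
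constant factor at each of the $1/\delta$ steps, so $C\log\ell$ bits per
coordinate suffice, exponent included.

Thus \eqref{auto} is a Markov decision process whose state occupies at most
$CD\log^3\ell$ bits. Its gain is
\[
\hat J(\alpha)=\E\sum_k\delta\,\<\hat\rho_k,f^\alpha_{t_k}\> .
\]

\begin{Theorem}\label{reduced}
For every step control, $|J(\alpha)-\hat J(\alpha)|\le\ell^{-\kappa+o(1)}$.
\end{Theorem}

\section{Proof of Theorem \ref{reduced}}\label{S:proof}

The argument has three parts.
\begin{itemize}
\item The discarded input $QM^\alpha\rho^\alpha$ has size $\ell^{-r+o(1)}$.
Whatever passes through $Q\Kc Q$ reaches the reward with a further factor
$\ell^{-r-1-n/2+o(1)}$ (Proposition \ref{key}).
\item Up to a small residual, \eqref{auto} is the Zakai equation with $\Kc$
replaced by $\Kc-Q\Kc Q$ (Lemma \ref{realize}).
\item A perturbation identity shows that the error in the gain is the product of
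the two factors.
\end{itemize}

\subsection{Estimates by means of the Gramians}

The following lemma removes the control from all later estimates.

\begin{Lemma}\label{dom}
Let $C_0$ be large enough. Let $\alpha$ be any control, $z\in\HH$ and
$e=(\Id-\Kc M^\alpha)^{-1}z$. Then, for every bounded deterministic
$\phi:[0,1]\to H_L$,
\[
\E\int_0^1\<e_t,\phi_t\>^2dt\le
\int\E\<G\,z_{\sigma_-},\phi_{\sigma_+}\>^2\,d\mu .
\]
\end{Lemma}

\begin{proof}
We have $e=z+\Kc M^\alpha e$. Each component of $M^\alpha_t$ is a linear
combination, with bounded coefficients, of the operators $M_t$, $M\in\Mc$. Use
the It\^o isometry for the stochastic integrals, and the Cauchy--Schwarz
inequality with weight $(t-t')^{-3/4}$ for the other ones. For deterministic
$\psi\in H_L$ this gives
\[
\E\<e_t,\psi\>^2\le C_0\,\E\<z_t,\psi\>^2
+C_0\sum_{M\in\Mc,\,T\in\Tc}\int_0^t(t-t')^{-3/4}\,
\E\<e_{t'},M_{t'}T^*_{t-t'}\psi\>^2dt' .
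\]
The vector $M_{t'}T_{t-t'}^*\psi$ is again deterministic, so the inequality can
be iterated. After $m$ iterations and integration in $t$, the remainder is at
most $C^m(m!)^{-1/4}\|e\|_\HH^2\sup_t\|\phi_t\|^2$, which tends to zero.
\end{proof}

\begin{Lemma}\label{eig}
We have
\[
\sum_I{\rm tr}\big(Q_I\Rc(I)Q_I\big)\le\ell^{-2r+o(1)},\qquad
\beta^2:=\max_I\|Q_I\Oc(I)Q_I\|\le\ell^{-2r-2-n+o(1)} .
\]
\end{Lemma}

\begin{proof}
Let $m_0=\lfloor\log\ell/\sqrt{\log\log\ell}\rfloor$. By \eqref{mass}, chains
longer than $m_0$ make a negligible contribution to the traces of both Gramians.
Consider a shorter chain. The vector occurring in $\Oc(I)$ is, up to sign, a word
based in $I$ in the sense of the Appendix. The vector occurring in $\Rc(I)$ is
$\sigma_-^{-1/4}$ times such a word. By Proposition \ref{words}, for large $\ell$
all these words lie within $\ell^{-r+o(1)}$ of one space of dimension at most
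$D$.

Let $\lambda_j$ denote eigenvalues in decreasing order. Their variational
characterization, \eqref{mass} and the integrability of $\sigma_-^{-1/2}$ give
\[
\sum_I\sum_{j>D}\lambda_j(\Rc(I))\le\ell^{-2r+o(1)},\qquad
\sum_{j>D}\lambda_j(\Oc(I))\le\Lambda\,\ell^{-2r+o(1)} .
\]
The first claim follows from the definition of $E_I$. For the second, use
\[
\|Q_I\Oc(I)Q_I\|\le\lambda_{2D+1}(\Oc(I))\le D^{-1}\sum_{j>D}\lambda_j(\Oc(I)).
\qedhere
\]
\end{proof}

\begin{Proposition}\label{key}
For every control $\alpha$ and every $v\in\HH^{n+d}$,
\begin{align}
\|QM^\alpha\rho^\alpha\|_\HH&\le\ell^{-r+o(1)},\label{reach}\\
\Big|\E\int_0^1\big\<\big((\Id-\Kc M^\alpha)^{-1}Q\Kc Qv\big)_t,
f^\alpha_t\big\>dt\Big|
&\le\ell^{-r-1-n/2+o(1)}\|Qv\|_\HH .\label{obs}
\end{align}
\end{Proposition}

\begin{proof}
Apply Lemma \ref{dom} with $z=\bar\rho$ and $\phi_t=M_tQ_t\psi$. Sum over
$M\in\Mc$ and over $\psi$ in an orthonormal basis of $H_L$. This gives
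$\|QM^\alpha\rho^\alpha\|^2_\HH\le C\sum_I{\rm tr}(Q_I\Rc(I)Q_I)$, and
\eqref{reach} follows.

For \eqref{obs} we may assume $v=Qv$. Put $z=Q\Kc v$. The vector
$P_Lf_t^\alpha$ is a linear combination, with bounded coefficients, of the
vectors $M_t\one$. By Lemma \ref{dom}, the square of the left side of
\eqref{obs} is therefore at most $C\,\E\int_0^1\|\Oc_t^{1/2}z_t\|^2dt$.

Set $B^j_u=(u+L^{-2})^{1/2}\partial_jS_u$ for $j\le n$, and $B^j_u=S_u$ for
$j>n$. Since $\int_0^1(u+L^{-2})^{-1}du\le C\log L$, the Cauchy--Schwarz
inequality and the It\^o isometry yield
\begin{equation}\label{double}
\E\int_0^1\|\Oc_t^{1/2}z_t\|^2dt\le C\log L\sum_j\E\int_0^1\!\int_{t'}^1
\|\Oc_t^{1/2}Q_tB^j_{t-t'}v^j_{t'}\|^2\,dt\,dt' .
\end{equation}
As $P_\ell v=0$, the part $t>t'+\Lambda$ is a negligible multiple of
$\|v\|^2_\HH$, by \eqref{forget}. For fixed $t'$ the remaining times meet at most
two periods.

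Let $I$ be one of them and write $\psi=v^j_{t'}$. Then
\[
B^j_{t-t'}\psi=B_0^j\psi+\int_0^11_{\{u<t-t'\}}\,\partial_uB^j_u\psi\,du .
\]
On $H_L$ we have $\|B_0^j\|\le1$ and $\|\partial_uB^j_u\|\le C/(u+L^{-2})$. For
any vector $\phi$ which does not depend on $t$, the definition of $\beta$ gives
$\int_I\|\Oc_t^{1/2}Q_I\phi\|^2dt\le\beta^2\|\phi\|^2$. Hence, by Minkowski's
inequality,
\[
\Big(\int_{I\cap(t',1]}\|\Oc_t^{1/2}Q_IB^j_{t-t'}\psi\|^2dt\Big)^{1/2}
\le C\beta\log L\,\|\psi\| .
\]
We insert this in \eqref{double} and conclude by Lemma \ref{eig}.
\end{proof}

\subsection{Comparison of the two gains}

We regard $\hat\rho$, and the other sequences below, as processes which are
constant on each $[t_k,t_{k+1})$.

\begin{Lemma}\label{realize}
We have $\hat\rho=\bar\rho+(\Kc-Q\Kc Q)M^\alpha\hat\rho+R$, with
$\|R\|_\HH\le CL^{-1}(1+\|\hat\rho\|_\HH)$.
\end{Lemma}

\begin{proof}
Let $x^*,y^*$ solve the recursions in \eqref{auto} without the brackets, with
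the same inputs $v_k$. Put $U=1+\sum_k\|v_k\|$. Projections and $S_\delta$ are
contractions, $\|\Ic_k\|\le C$ and $\zeta\le\delta$. Hence
$\|x_k\|+\|y_k\|\le CU$, and each rounding error is at most $C\zeta U$.

By \eqref{follow}, the vector
$x_k^*=S_{t_k}\rho_0+\sum_{i<k}S_{t_k-t_i}\Ic_i\Pi_{t_i}v_i$ lies within
$C\zeta U$ of $F_{t_k}$. Therefore
$\|x_{k+1}-x_{k+1}^*\|\le\|x_k-x_k^*\|+C\zeta U$.

Next, apart from rounding errors, $y_k^*-y_k=\sum_{i\le k}S_{t_k-t_i}d_i$, where
$d_i$ is the part removed by the $i$-th projection. Thus $d_i\perp F_{t_i}$ and
$\|d_i\|\le CU$. For a unit vector $\phi\in E_{t_k}$ and $i<k$, \eqref{follow}
gives $|\<d_i,S_{t_k-t_i}\phi\>|\le C\zeta U$. Also $\<d_k,\phi\>=0$. Altogether,
\[
\|\hat\rho_k-x_k^*-\Pi_{t_k}y_k^*\|\le C\zeta\delta^{-1}U .
\]
Since $(\E U^2)^{1/2}\le C\delta^{-1}(1+\|\hat\rho\|_\HH)$ and
$\zeta=\delta^2/L$, this difference satisfies the bound required of $R$.

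Replace the $\xi_k$ in $x^*,y^*$ by the increments of $W$. The differences are
centered and independent of the past, so this costs at most $CL^{-1}\|v\|_\HH$.
It turns $x^*+\Pi y^*$ into
$\bar\rho^\delta+\Kc^\delta\Pi v+\Pi\Kc^\delta Qv$. To finish, use
\eqref{euler}, the bound
$\|v-M^\alpha\hat\rho\|_\HH\le C\delta^{\theta\wedge1}\|\hat\rho\|_\HH$, and the
identity $\Kc\Pi+\Pi\Kc Q=\Kc-Q\Kc Q$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{reduced}]
Subtracting the equation in Lemma \ref{realize} from \eqref{sep} gives
\begin{equation}\label{pert}
\rho^\alpha-\hat\rho=(\Id-\Kc M^\alpha)^{-1}\big(Q\Kc QM^\alpha\hat\rho-R\big).
\end{equation}
Since $H_\ell\subset E_I$, Lemma \ref{stab} gives $\|Q\Kc\|\le C/\ell$. By
\eqref{reach},
\[
\|\rho^\alpha-\hat\rho\|_\HH\le\ell^{-r-1+o(1)}+\frac CL
+\frac C\ell\,\|\rho^\alpha-\hat\rho\|_\HH .
\]
For large $\ell$ the last term is absorbed. It follows that
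$\|\hat\rho\|_\HH\le C$, $\|R\|_\HH\le C/L$ and
$\|QM^\alpha\hat\rho\|_\HH\le\ell^{-r+o(1)}$. Now pair \eqref{pert} with
$f^\alpha$ and apply \eqref{obs}:
\[
\Big|\E\int_0^1\<\rho_t^\alpha-\hat\rho_t,f_t^\alpha\>dt\Big|
\le\ell^{-r-1-n/2+o(1)}\,\ell^{-r+o(1)}+\frac CL=\ell^{-\kappa+o(1)} .
\]
Freezing the time argument of $f$ costs at most another $C/L$.
\end{proof}

\subsection{Proof of the inequalities $\gm\le\gamma$ and $\gt\le\gamma$}

The variable $\xi_k$ is independent of the observations up to time $t_k$.
Backward induction therefore produces a feedback in $(k,x_k,y_k)$ which
maximizes $\hat J$ over all step controls. This feedback is a controller with
$CD\log^3\ell$ bits. By Lemma \ref{step} and Theorem \ref{reduced} it is
$\ell^{-\kappa+o(1)}$-optimal for the original problem, and
$|\max\hat J-\upsilon_0|\le\ell^{-\kappa+o(1)}$.

It remains to count operations. Lemma \ref{eig} is unaffected if the Gramians
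are computed and diagonalized up to an error $L^{-C}$ in operator norm, with $C$
large. Up to negligible terms they are sums of $C^{m_0+1}$ integrals in at most
$m_0+1$ variables. The integrands are H\"older continuous apart from explicit
integrable power singularities. Quadrature on a grid therefore computes them in
time $\exp(C\log^2\ell)$.

The matrices in $\Mc$, the spaces $F_I$ and each transition in \eqref{auto} are
obtained in time $L^C$, with arithmetic errors small enough to be included in
the rounding errors. Backward induction uses numbers of $L^C$ digits and $L^C$
operations for each state. The total time is thus at most
$\exp(CD\log^3\ell)$.

Given $\eps$, take $\ell=C\eps^{-1/(\kappa-\iota)}$ with $C$ large. Then the
errors are below $\eps$ and $D\log^3\ell\le C\eps^{-(n+2\iota)/(\kappa-\iota)}$.
As $\iota$ is arbitrary, this proves Theorem \ref{main}-(ii) and
$\gm\le\gamma$. \qed

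\section{The lower bounds}\label{S:low}

We return to the system without truncation. We use only the first component of
$W$, and we take $b=0$, $g=0$ and $\rho_0=\one$. Fix an affine function
$\lambda:A\to[0,1]$ which attains both $0$ and $1$, for instance a rescaled
coordinate.

\subsection{Fourier modes as registers}

Fix $B\ge1$ and let $N$ be large. Suppose we are given numbers
$c_1,\dots,c_N\in[0,B]$ and at most $BN$ affine forms
\[
w_j(y)=w_{j0}+\sum_{i=1}^Nw_{ji}y_i,\qquad y\in\R^N,
\]
with coefficients bounded by $B$. Assume that each form involves at most $B$
variables and that each variable occurs in at most $B$ forms. We encode these
objects in a control problem.

Take $\ell=CN^{1/n}$ and orthonormal functions $e_i(x)=\sqrt2\cos(k_i\cdot x)$,
$1\le i\le N$, with $\ell/2\le|k_i|\le\ell$. Keep the periods of length
$\Lambda$ from Section \ref{S:red}. With a small constant $c>0$, put
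\[
\tau=\frac1{N\ell^2\log\ell},\qquad
\eta=c\min\{\ell^{-s},\tau^\theta\},\qquad
\Theta=\frac{\eta^2\tau^{3/2}N}{\Lambda}.
\]
Then $\eta=\ell^{-r+o(1)}$ and
\begin{equation}\label{scale}
\Theta\asymp\frac{\eta^2\sqrt\tau}{\log^3\ell}=\ell^{-\kappa+o(1)}
=N^{-1/\gamma+o(1)} .
\end{equation}

Each period begins with $N$ \emph{writing slots}, followed by one \emph{reading
slot} for each form. All slots have length $\tau$, so together they last at most
$C\ell^{-2}/\log\ell$. Let $\chi$ be the multiple of $\exp(-1/(u(1-u)))$ on
$(0,1)$ with $\int\chi^2=1$. In a slot starting at $t^0$ write
$\chi_t=\chi((t-t^0)/\tau)$. Define
\[
\begin{array}{lll}
h=\eta\,\chi_t\lambda(a)\,e_i,&
f=-\eta^2\sqrt\tau\,c_i\,\chi_t^2\lambda(a)&\text{in writing slot }i,\\[4pt]
h=0,&
f=\eta\,\chi_t^2\,(2\lambda(a)-1)\big(\eta\sqrt\tau\,w_{j0}+\sum_iw_{ji}e_i\big)
&\text{in reading slot }j,
\end{array}
\]
and $h=f=0$ elsewhere. The H\"older norms of these functions are at most
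$C\eta(\ell^s+\tau^{-\theta})$. So the problem belongs to $\Cc$ if $c$ is small.

For a given control and a given period, put
\[
y_i=\tau^{-1/2}\int_{\text{writing slot }i}\chi_t\lambda(\alpha_t)\,dW_t,\qquad
z_j=\tau^{-1}\int_{\text{reading slot }j}\chi_t^2(2\lambda(\alpha_t)-1)\,dt
\in[-1,1].
\]

\begin{Lemma}\label{gadget}
Uniformly over controls and over the $c_i,w_j$ as above,
\[
\frac{J(\alpha)}\Theta\le\Lambda\sum_{\rm periods}\frac1N\,
\E\Big[\sum_jz_jw_j(y)-\sum_ic_iy_i^2\Big]+o(1).
\]
Equality holds, up to $o(1)$, if $\lambda(\alpha)$ takes only the values $0$ and
$1$.
\end{Lemma}

\begin{proof}
Abbreviate $h=h(t,\cdot,\alpha_t)$, and here let $\Kc$ denote only its
stochastic part. Then $\rho^\alpha=\one+\Kc h+\Kc v$ with
$v=h(\rho^\alpha-\one)$. Lemma \ref{stab} gives
$\|\rho^\alpha-\one\|_\HH\le C\eta$, so $\|v\|_\HH\le C\eta^2$. Split
$f^\alpha=f'+f''$, where $f'$ is the combination of the $e_i$ and $f''$ is
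constant in $x$. Since $|f''|\le C\eta^2\sqrt\tau$, the pairing of $f''$ with
$\rho^\alpha-\one$ contributes $O(\eta^3\sqrt\tau)$ to the gain.

Let $R_i$ be the union of the reading slots whose form involves $y_i$. It
occupies a time at most $B\tau$ in each period. Hence
\[
\E\int_0^1\<f'_t,(\Kc v)_t\>^2dt\le C\eta^2\sum_i\int_{R_i}\int_0^t
e^{-\ell^2(t-t')/4}\,\E\<v_{t'},e_i\>^2\,dt'\,dt\le C\eta^2\tau\|v\|_\HH^2 .
\]
So the pairing of $f'$ with $\Kc v$ also contributes $O(\eta^3\sqrt\tau)$. By
\eqref{scale} both contributions are $o(\Theta)$.

For $t$ in a reading slot, $\<(\Kc h)_t,e_i\>$ is the integral of
$\eta\,e^{-|k_i|^2(t-t')/2}\chi_{t'}\lambda(\alpha_{t'})\,dW_{t'}$ over the
$i$-th writing slots of the current and earlier periods. The exponential is
$1+O(1/\log\ell)$ in the current period and negligible in the earlier ones.
Therefore $\<(\Kc h)_t,e_i\>=\eta\sqrt\tau\,(y_i+o(1))$ in $L^2$.

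It follows that the remaining expected reward in reading slot $j$ is
$\eta^2\tau^{3/2}(\E[z_jw_j(y)]+o(1))$. In writing slot $i$ it is
$-\eta^2\tau^{3/2}c_i\,\E[\tau^{-1}\int\chi_t^2\lambda(\alpha_t)dt]$. The last
expectation is at least $\E y_i^2$, because $\lambda\ge\lambda^2$, with equality
when $\lambda(\alpha)\in\{0,1\}$. Summing over slots and periods proves the
lemma.
\end{proof}

\subsection{Proof of the inequality $\gm\ge\gamma$}

Take $c_i=0$ and $w_j(y)=y_j$ for $1\le j\le N$. Use $\lambda=1$ in the writing
slots and arrange that $z_j={\rm sgn}\,y_j$. The $y_j$ are then standard
Gaussian, and Lemma \ref{gadget} gives
$\upsilon_0\ge(\sqrt{2/\pi}-o(1))\Theta$.

Consider now a controller with $m$ bits, and fix a period. Let $[t_k,t_{k+1})$
be the interval of its partition which contains the end of the last writing
slot. The vector $z$ is a function of $(\Sigma_k,\Sigma_{k+1})$ and of the
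increments of $W$ after $t_{k+1}$. These increments are independent of $y$.
Conditionally on them, $z$ belongs to a set of at most $4^m$ points of
$[-1,1]^N$.

For each fixed point $\bar z$ of this cube, $\bar z\cdot y$ is a stochastic
integral with quadratic variation at most $N$. Thus
$\E e^{\nu\bar z\cdot y}\le e^{\nu^2N/2}$ for all $\nu>0$. By Jensen's
inequality,
\[
\E[z\cdot y]\le\inf_{\nu>0}\frac1\nu\log\big(4^me^{\nu^2N/2}\big)
=\sqrt{2Nm\log4}.
\]
If $m\le N/12$ this is at most $N/2$, and Lemma \ref{gadget} gives
$J(\alpha)\le(\frac12+o(1))\Theta$. Since $\sqrt{2/\pi}>3/4$, for large $N$
every $\Theta/4$-optimal controller has more than $N/12$ bits. By \eqref{scale},
$\gm\ge\gamma$. This completes the proof of Theorem \ref{main}-(i). \qed

\subsection{Proof of the inequality $\gt\ge\gamma$ under ETH}

We use the following known fact. It combines the quasi-linear PCP theorem
\cite{Di}, \cite{BS} with the linear-size reductions of \cite{PYa}.

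\smallskip
\emph{There are constants $B_0,\beta_0>0$ and a polynomial-time map with the
following property. It sends a 3-CNF formula with $m$ clauses to an integer $k$
and a graph of degree at most $B_0$ on $N\le m(\log m)^{O(1)}$ vertices. The
size ${\rm mc}$ of a maximum cut is at least $k$ if the formula is satisfiable,
and at most $k-\beta_0N$ otherwise.}
\smallskip

For such a graph and a constant $\Gamma>0$, define on $\R^N$
\[
\Phi(Y)=\sum_{\text{edges }ij}\big(|Y_i+Y_j|+|Y_i-Y_j|-Y_i^2-Y_j^2\big)
+\Gamma\sum_i\big(|Y_i-\tfrac12|+|Y_i+\tfrac12|-1-Y_i^2\big).
\]
The $i$-th term of the second sum equals $-d_i^2$, where $d_i$ is the distance
from $Y_i$ to $\{-1,0,1\}$. On $\{-1,0,1\}^N$, the function $\Phi$ counts the
edges between $\{i:Y_i=0\}$ and its complement. Comparing $Y$ with a nearest
point of $\{-1,0,1\}^N$ gives
\begin{equation}\label{cut}
\Phi(Y)\le{\rm mc}+\sum_i(4B_0d_i-\Gamma d_i^2)\le{\rm mc}+4B_0^2N/\Gamma .
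\end{equation}

Fix $\vartheta>0$. The function $\Phi(y/\vartheta)+\Gamma N$ has the form
$\sum_j|w_j(y)|-\sum_ic_iy_i^2$, with a bound $B$ depending only on
$B_0,\Gamma,\vartheta$. Consider the corresponding control problem. Lemma
\ref{gadget} and \eqref{cut} give
\[
N\upsilon_0/\Theta-\Gamma N\le{\rm mc}+4B_0^2N/\Gamma+o(N).
\]

For the opposite bound, fix one side of a maximum cut. If $i$ is outside it, use
$\lambda=0$ in writing slot $i$. If $i$ is inside it, use $\lambda=1$ until the
running integral defining $y_i$ reaches $\pm\vartheta$, and $\lambda=0$
afterwards. A Wiener process leaves $(-\vartheta,\vartheta)$ in mean time
$\vartheta^2$, so this level is missed with probability at most $\vartheta^2$.
In reading slot $j$ arrange that $z_jw_j(y)=|w_j(y)|$. On $[-1,1]^N$ the
function $\Phi$ is $(4B_0+\Gamma)$-Lipschitz in each coordinate. The equality
case of Lemma \ref{gadget} therefore gives
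\[
N\upsilon_0/\Theta-\Gamma N\ge{\rm mc}-(4B_0+\Gamma)\vartheta^2N-o(N).
\]

Choose $\Gamma$ large and then $\vartheta$ small, so that for large $N$ both
errors are below $\beta_0N/8$. Knowing $\upsilon_0$ within
$\eps=\beta_0\Theta/8=N^{-1/\gamma+o(1)}$ then decides whether the formula is
satisfiable. Queries to our data can be answered in polynomial time. An
algorithm with running time $\exp(C\eps^{-p})$, $p<\gamma$, would thus decide
satisfiability in time $\exp(m^{p/\gamma+o(1)})=2^{o(m)}$, contrary to ETH. A
running time polynomial in $1/\eps$ would give $\mathrm P=\mathrm{NP}$. This
proves Theorem \ref{main}-(iii). \qed

\section{Numerical implications}\label{S:num}

The exponent takes the following values in the usual classes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lc}
Regularity of the coefficients&$\gamma$\\\hline
Lipschitz in $x$, with $\theta\le1/(n+2)$&$2n/(n+6)$\\
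Lipschitz in $x$, $\frac12$-H\"older in $t$&$2n/(3n+6)$\\
Lipschitz in $(t,x)$&$2n/(5n+10)$\\
$C^s$ in $(t,x)$&$2n/\big((4s+1)(n+2)\big)$
\end{tabular}
\end{center}
It stays bounded as $n\to\infty$, although the constants depend on $n$. It is
always smaller than the exponent $2$ in the usual size $\eps^{-2}$ of a particle
approximation of the filter.

Time-independent data satisfy {\bf (A1)} for every $\theta$. For them Theorem
\ref{main}-(ii) holds with every $p>0$, in every dimension and however small $s$
is. The lower bounds use time-dependent data, and we do not determine the finer
complexity of the time-independent case.

Part (iii) applies to any method, including those based on a backward SDE
representation. The same proof covers randomized algorithms which succeed with
probability $2/3$, provided ETH is assumed for randomized algorithms. Under that
hypothesis no implementation of the regression scheme of \cite{BCFP}, or of any
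other Monte Carlo scheme, has polynomial cost uniformly on $\Cc$.

We have assumed periodic data, a unit diffusion matrix and independent noises,
and the lower bound on time uses a sensor which depends on the action. The lower
bounds hold a fortiori in every larger class of models. Our upper bounds do not
cover the degenerate, correlated or path-dependent models allowed in
\cite{BCFP}.

\appendix
\section{Appendix}

We prove the approximation result used in Lemma \ref{eig}. All operators act on
$H_L$. Recall that $m_0=\lfloor\log\ell/\sqrt{\log\log\ell}\rfloor$, so that
$C^{m_0}=\ell^{o(1)}$ for every fixed $C$. A \emph{word based in $I$} is a vector
\[
w=M^0_{\sigma_0}T^1_{|\sigma_1-\sigma_0|}M^1_{\sigma_1}\cdots
T^m_{|\sigma_m-\sigma_{m-1}|}M^m_{\sigma_m}\psi ,
\]
where $m\le m_0$, $M^i\in\Mc$, $T^i\in\Tc$, the $\sigma_i$ are distinct points
of $[0,1]$, and $\sigma_0\in I$. The \emph{seed} $\psi$ is either $\one$ or
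$u^{1/4}S_u\rho_0$ for some $u\in(0,1]$.

\begin{Proposition}\label{words}
For each period $I$ there is a subspace of dimension at most $\ell^{n+o(1)}$
which is within $\ell^{-r+o(1)}$ of every word based in $I$.
\end{Proposition}

We need two lemmas. Say that a set of vectors or of operators has \emph{order
$p$} if two conditions hold with a constant $C$ independent of $\ell$ and $I$.
First, its elements have norm at most $C$. Second, for each $\zeta\in(0,1]$ they
all lie within $\zeta$ of one linear space of dimension at most $C\zeta^{-p}$.

\begin{Lemma}\label{heat}
The operators $T_u$, with $T\in\Tc$ and $0<u\le1$, lie within $\zeta$ of a space
of Fourier multipliers of dimension at most $C\log^2(2/\zeta)$. In particular
they form a set of order $p$ for every $p>0$, and so do the seeds.
\end{Lemma}

\begin{proof}
Since $\|T_u\|\le u^{1/4}$, only the $C\log(2/\zeta)$ intervals
$[2^{-i-1},2^{-i}]$ which meet $[\zeta^4,1]$ matter. The map $u\mapsto T_u$ is
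holomorphic and bounded by $C$ on the disc with center $\frac34 2^{-i}$ and
radius $\frac12 2^{-i}$. On the corresponding interval its Taylor series
converges with ratio $1/2$. We keep the first $C\log(2/\zeta)$ coefficients for
each interval.
\end{proof}

\begin{Lemma}\label{prod}
Fix $p,\omega>0$. Consider products of at most $3m_0$ factors from a set of
operators of order $p$, possibly applied to a vector from a set of order $p$.
They lie within $\ell^{-\omega}$ of a space of dimension at most
$\ell^{p\omega+o(1)}$.
\end{Lemma}

\begin{proof}
It suffices to treat a fixed number $m\le3m_0+1$ of factors, counting the vector.
Taking differences of successive approximations, write each factor as a series
over $j\ge0$. Its $j$-th term has norm at most $C2^{-j}$ and lies in a fixed
space of dimension at most $C2^{pj}$.

Expand the product and keep the terms with $j_1+\dots+j_m\le\bar\jmath$. For any
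$\nu\in(0,1)$, the number of multi-indices with sum $j$ is at most
$2^{\nu j}(1-2^{-\nu})^{-m}$. Hence the retained terms lie in a fixed space of
dimension at most $C_\nu^m2^{(p+\nu)\bar\jmath}$. The other terms have total
norm at most $C_\nu^m2^{-(1-\nu)\bar\jmath}$. Choose $2^{\bar\jmath}$ of order
$\ell^{(\omega+\nu)/(1-\nu)}$. Since $C_\nu^m=\ell^{o(1)}$ and $\nu$ is
arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{words}]
{\bf Case I: $r=s$.} For $0\le s'<s$, multiplication by a $C^s$ function is
bounded on the Sobolev space $W^{s',2}(\T^n)$. So are $P_L$ and the $T_u$, and
the seeds are bounded in this space. Every word is therefore within
$C_{s'}^{m_0+1}\ell^{-s'}$ of $H_\ell$. As $s'<s$ is arbitrary, the space
$H_\ell$ has the required properties.

\smallskip
{\bf Case II: $r=(n+2)\theta$.} Put $p=1/\theta$. Let $I^*$ be the set of times
in $[0,1]$ within $m_0\Lambda$ of $I$, so that $|I^*|=\ell^{-2+o(1)}$. For
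$M\in\Mc$ and $t\in I^*$ write
\[
M_t=\bar M_t+|I^*|^\theta\tilde M_t ,
\]
where $\bar M$ is the Taylor polynomial of degree $\lceil\theta\rceil-1$ at the
center of $I^*$. Piecewise Taylor approximation on $C\zeta^{-1/\theta}$ equal
subintervals shows that $\{M_t:t\in[0,1]\}$ and $\{\tilde M_t:t\in I^*\}$ have
order $p$. The operators $\bar M_t$ are bounded and span a space of bounded
dimension, so they form a set of every positive order.

Given a word, let $k\le m$ be the largest index such that
$|\sigma_i-\sigma_{i-1}|\le\Lambda$ for $1\le i\le k$. Then
$\sigma_0,\dots,\sigma_k\in I^*$ and
\[
w=M^0_{\sigma_0}T^1_{|\sigma_1-\sigma_0|}\cdots M^k_{\sigma_k}\,\psi',\qquad
\|\psi'\|\le\ell^{o(1)} .
\]
Either $\psi'$ is the seed, or its leftmost factor is some $T_u$ with
$u>\Lambda$. By Lemma \ref{heat} in the first case and \eqref{forget} in the
second, $\psi'$ lies within $\ell^{-r}$ of a fixed space $H'\supset H_\ell$ of
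dimension at most $C\ell^n$.

Replace $M^0,\dots,M^k$ by $\bar M^0,\dots,\bar M^k$, one at a time. This gives
\[
w=\bar G\psi'+|I^*|^\theta\sum_{i=0}^kw_i,\qquad
\bar G=\bar M^0_{\sigma_0}T^1_{|\sigma_1-\sigma_0|}\cdots\bar M^k_{\sigma_k}.
\]
Each $w_i$ is a product of $2m+1$ operators of the types $M,\bar M,\tilde M,T$,
applied to a seed. By Lemma \ref{prod} with $\omega=n\theta$, all the $w_i$ lie
within $\ell^{-n\theta}$ of one space of dimension $\ell^{n+o(1)}$. The second
term of $w$ is therefore within
$(m_0+1)|I^*|^\theta\ell^{-n\theta}=\ell^{-r+o(1)}$ of this space.

The factors of $\bar G$ belong to a set of every positive order. By Lemma
\ref{prod}, all the operators $\bar G$ lie within $\ell^{-r}$ of a space
$\mathcal G$ of operators of dimension $\ell^{o(1)}$. Since
$\|\bar G\|\le\ell^{o(1)}$, the vector $\bar G\psi'$ is within $\ell^{-r+o(1)}$
of the span of $\mathcal GH'$. This span has dimension at most $\ell^{n+o(1)}$.
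The sum of the two spaces has the required properties.
\end{proof}

\end{document}
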